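\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Thermodynamic expansion from a variance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the congruence covers of a Schottky surface share a resonance-free strip. A single elementary inequality replaces both Dolgopyat's high-frequency estimate and the decoupling argument of Bourgain, Kontorovich and Magee.
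\end{abstract}

\maketitle
\tableofcontents

\section{Statements}

This note deduces the results of Bourgain, Kontorovich and Magee \cite{BKM15} directly from the expander theorem of Bourgain and Varj\'u \cite{BV12}.

\begin{thm}\label{thm:1}
Suppose $\G<\SL_2(\Z)$ is a finitely generated, Zariski dense Schottky group with critical exponent $\delta$, and write $\G(q)$ for the kernel of reduction mod $q$. There exists $\vep>0$ such that, for every $q\ge1$, the only pole of
$$
R_{\G(q)}(s)=(\Delta-s(1-s))^{-1}:C_c^\infty(\G(q)\backslash\bH)\to C^\infty(\G(q)\backslash\bH)
$$
in the half-plane $\Re s>\delta-\vep$ is a simple one at $s=\delta$.
\end{thm}

For $q$ coprime to a fixed integer, this is the first theorem of \cite{BKM15}. The square-free case is due to Oh and Winter \cite{OW16}, following \cite{BGS11}, and the case $q=1$ to Naud \cite{Nau05}.

The argument applies equally to continued fractions.

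\begin{thm}\label{thm:2}
Let $\cA$ be a finite set of at least two positive integers, let $g_i=\left(\begin{smallmatrix}0&1\\1&i\end{smallmatrix}\right)$, and let $\G_\cA$ be the semigroup generated by the $g_ig_j$ with $i,j\in\cA$. Then the transfer operator bounds of \cite[Theorem 1.1]{MOW15}, and with them the congruence count of \cite[Corollary 1.2]{MOW15}, hold for $\G_\cA$ and all $q$ coprime to some $q_0=q_0(\cA)$.
\end{thm}

We prove the operator bounds and, as in \cite{BKM15}, quote the renewal argument that converts them into a count. The main technical theorem of \cite{BKM15} is a convolution bound saving $q^{-1/4}$. We do not use it, but we recover it in \S\ref{sec:conv} with a saving of $q^{-1/2+\eta}$.

\section{Proofs}

Previous proofs treat large and bounded $\Im s$ by unrelated methods. In \cite{OW16,MOW15,BKM15}, the first range requires Dolgopyat's operators and invariant cones \cite{Dol98,Nau05}. The second requires flattening or decoupling, followed by a lower bound for the dimensions of representations of $\SL_2(\Z/q\Z)$. Soares \cite{Soa21} dispenses with the dimension bound and treats all two-sided expanders. His proof starts from the high-frequency estimate of Magee and Naud \cite{MN20}, which rests on the Fourier decay theorem of \cite{BD17}, and needs two further arguments for intermediate and for small $\Im s$.

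We use none of these estimates. A normalized transfer operator is an average over branches, so its loss in $L^2$ is a variance. Lemma \ref{lem:compare} bounds that variance from below by comparing two branches. Varying the base point in the lemma handles all $s$ away from $\delta$, and varying a letter handles $s$ near $\delta$.

Several of the ideas are borrowed. Playing two branches against each other at scale $1/|s|$ is due to Dolgopyat \cite{Dol98}, and Oh and Winter \cite{OW16} observed that a locally constant twist does not disturb this. Closest to our use of it is the work of Dyatlov and Jin \cite{DJ18} on the fractal uncertainty principle, which combines strict convexity with $L^2$ averages of local $C^1$ norms. The quantity $Df$ below is a gradient in the sense of Haj\l asz \cite{Haj96}. Almost invariant vectors are used for compact group extensions in \cite{Dol02}, and the device of freezing a word while varying its innermost letter comes from \cite{BKM15}.

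\medskip

We first recall the standard coding; see \cite[Chapter 15]{Bor16}. After a conjugation in $\SL_2(\R)$, there is a set $\cS$ of at least four \emph{letters}, consisting of free generators of $\G$ and their inverses, and there are disjoint compact intervals $I_a\subset\R$ such that $a\in\cS$ maps the exterior of $I_{a^{-1}}$ onto the interior of $I_a$. Let $I=\bigcup I_a$. For a reduced word $w=a_1\cdots a_n$, write $w\to x$ if $x\in I\setminus I_{a_n^{-1}}$; then $wx\in I_{a_1}$. Sums over words are always restricted by this relation. Unless indicated, constants depend only on $\G$.

The pole $\xi_w=w^{-1}\infty$ lies in $I_{a_n^{-1}}$, and $w'(x)$ is a positive multiple of $(x-\xi_w)^{-2}$. Hence, for $w\to x$ and $w\to y$,
\begin{equation}\label{eq:pole}
(\log w')'(x)=\frac{-2}{x-\xi_w},\qquad |x-\xi_w|\asymp1,\qquad w'(x)\asymp w'(y).
\end{equation}
Moreover $w'(x)\ll\theta^n$ for some $\theta<1$, so that
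\begin{equation}\label{eq:contract}
|wx-wy|=\sqrt{w'(x)w'(y)}\,|x-y|\ll\theta^n|x-y|.
\end{equation}

Given a finite-dimensional unitary representation $\rho$ of $\G$, put
$$
\cL_{s,\rho}f(x)=\sum_{a\to x}a'(x)^s\rho(a)^{-1}f(ax),
\qquad
\kappa(\rho)=\min_{|v|=1}\ \max_{a,b\in\cS}|\rho(a)v-\rho(b)v|,
$$
where $f$ is a vector-valued $C^1$ function on $I$. Throughout, we write
$$
z=s-\delta,\qquad T=1+|z|,\qquad \|f\|_{(s)}=\|f\|_\infty+T^{-1}\|f'\|_\infty .
$$
Everything will follow from one estimate.

\begin{thm}\label{thm:main}
For each $\kappa>0$ there are $\vep,c>0$ such that, if $|\Re z|\le\vep$ and $\max(|z|,\kappa(\rho))\ge\kappa$, then for all $k\ge1$,
$$
\|\cL_{s,\rho}^kf\|_\infty\ \ll_\kappa\ Te^{-ck}\,\|f\|_{(s)}.
$$
\end{thm}

By the Ruelle--Perron--Frobenius theorem and Bowen's formula (see \cite[\S2.2]{MOW19}), the scalar operator $\cL_{\delta,1}$ fixes a positive function $h\in C^1(I)$. The weights
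$$
p_w(x)=w'(x)^\delta\,h(wx)/h(x)
$$
therefore sum to $1$ over words of any given length, and $p_{uw}(x)=p_u(wx)p_w(x)$. Let $Pg(x)=\sum_ap_a(x)g(ax)$. The same theorem gives a probability measure $m$ on the limit set $\Lambda$ with $\int Pg\,dm=\int g\,dm$. It is comparable to the Patterson--Sullivan measure, so by \cite{Sul79},
\begin{equation}\label{eq:regular}
m([x-r,x+r])\asymp r^\delta\qquad(x\in\Lambda,\ 0<r\le1).
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(m)$. Since $|Pg|^2\le P|g|^2$, we have $\|Pg\|\le\|g\|$.

It suffices to prove Theorem \ref{thm:main} for $L=h^{-1}\cL_{s,\rho}h$. Fix $f$, and fix $n\ge1$ with $n|\Re z|\le1$. Until $n$ is chosen, \emph{all constants are independent of $n$}, as well as of $z$, $\rho$ and $f$. The function $F=L^nf$ is an average,
$$
F(x)=\sum_{|w|=n}p_w(x)f_w(x),\qquad f_w(x)=w'(x)^z\rho(w)^{-1}f(wx),
$$
whose variance is
$$
V(x)^2=\sum_{|w|=n}p_w(x)\,|f_w(x)-F(x)|^2 .
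$$
We have $|F|^2+V^2=\sum p_w|f_w|^2$. Also $|w'(x)^z|=1+O(n|\Re z|)$, because $|\log w'|\ll n$. Integrating gives
\begin{equation}\label{eq:variance}
\|F\|^2+\|V\|^2\ \le\ \big(1+O(n|\Re z|)\big)\,\|f\|^2 .
\end{equation}

We measure smoothness by the $L^2(m)$ norm of the continuous function
$$
Df(x)=\sup_y\frac{|f(x)-f(y)|}{|x-y|},
$$
where $y\ne x$ runs over the component of $I$ containing $x$. The usual Lasota--Yorke inequality holds for this quantity.

\begin{lem}\label{lem:LY}
We have $DF\ll T\,P^n|f|+\theta^nP^n(Df)$, and hence
$$
\|DF\|\ \ll\ T\|f\|+\theta^n\|Df\|.
$$
\end{lem}

\begin{proof}
Let $k_w=p_w\cdot(w')^z$. By \eqref{eq:pole}, we have $|k_w|\ll p_w(x)$ and $|k_w'|\ll Tp_w(x)$ on the whole component containing $x$. For $y$ in that component,
$$
|F(x)-F(y)|\le\sum_{|w|=n}\Big(|k_w(x)-k_w(y)|\,|f(wx)|+|k_w(y)|\,|f(wx)-f(wy)|\Big).
$$
Divide by $|x-y|$ and use \eqref{eq:contract}.
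\end{proof}

By \eqref{eq:variance}, we will have contraction once $\|F\|$ is bounded by a multiple of $\|V\|$, up to a small error. To include the error, put
$$
\cE=V+\frac{\theta^n}T\Big(P^n\big((Df)^2\big)\Big)^{1/2},
\qquad\text{so that}\qquad
\|\cE\|\le\|V\|+\frac{\theta^n}T\|Df\|.
$$

\begin{lem}\label{lem:compare}
Let $n\ge2$, and let $a\to x$ and $b\to y$ be letters. There is a word $u$ of length $n-1$, with $ua$ and $ub$ reduced, such that
\begin{equation}\label{eq:compare}
\big|\rho(a)F(x)-e^{z\phi}\rho(b)F(y)\big|\ \ll\ \big(1+T|ax-by|\big)\big(\cE(x)+\cE(y)\big),
\end{equation}
where $\phi=\log(ua)'(x)-\log(ub)'(y)=O(1)$.
\end{lem}

\begin{proof}
Choose a letter $\ell\ne a^{-1},b^{-1}$, and let $u$ run over the words of length $n-1$ ending in $\ell$. By \eqref{eq:pole} we have $u'(ax)\asymp u'(by)$, so $\phi=O(1)$ and $p_{ua}(x)\asymp p_{ub}(y)$. Directly from the definitions,
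$$
\rho(a)f_{ua}(x)-e^{z\phi}\rho(b)f_{ub}(y)=(ua)'(x)^z\,\rho(u)^{-1}\big(f(uax)-f(uby)\big).
$$
The points $uax$ and $uby$ lie in the same component of $I$. So by \eqref{eq:contract}, the left side of \eqref{eq:compare} is
$$
\ll\ |F(x)-f_{ua}(x)|+|F(y)-f_{ub}(y)|+\theta^n|ax-by|\,Df(uax).
$$
Average over $u$ with the weights $p_{ua}(x)\asymp p_{ub}(y)$, whose total is $p_{\ell a}(x)\gg1$. By Cauchy--Schwarz, the three terms have averages $O(V(x))$, $O(V(y))$ and $O(T|ax-by|\,\cE(x))$. Some $u$ does no worse than the average.
\end{proof}

\begin{prop}\label{prop:coercive}
For $n\ge2$, we have
$$
\frac{|z|+\kappa(\rho)}{T}\,\|F\|\ \ll\ \|\cE\|.
$$
\end{prop}

\begin{proof}
\emph{Varying the point.} Let $r=c_0/T$, where $c_0>0$ is a small constant. By \eqref{eq:regular}, there is a constant $c_1>0$ such that, for each $y\in\Lambda$, the set of $x$ satisfying
\begin{equation}\label{eq:pairs}
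c_1r\le|x-y|\le r
\end{equation}
has measure $\asymp r^\delta$. Take such a pair $x,y\in\Lambda$; both points lie in one component of $I$. Choose two distinct letters $a_1,a_2\to x$, and apply Lemma \ref{lem:compare} with $a=b=a_j$. Since $|a_jx-a_jy|\ll1/T$ and $\rho(a_j)$ is unitary, we get words $w_j$ ending in $a_j$ with
\begin{equation}\label{eq:two}
|F(x)-e^{z\phi_j}F(y)|\ll\cE(x)+\cE(y),
\qquad
\phi_j=\int_y^x\frac{-2\,dt}{t-\xi_{w_j}}.
\end{equation}
The two poles lie in different components of $I$, so
\begin{equation}\label{eq:separated}
|\xi_{w_1}-\xi_{w_2}|\gg1,
\end{equation}
and therefore
$$
|\phi_1-\phi_2|=\left|\int_y^x\frac{2(\xi_{w_1}-\xi_{w_2})\,dt}{(t-\xi_{w_1})(t-\xi_{w_2})}\right|\gg r.
$$
Since $c_0$ is small, we have $|z\phi_j|\le1$, whence $|e^{z\phi_1}-e^{z\phi_2}|\gg|z|r\gg|z|/T$. Subtracting the two cases of \eqref{eq:two} gives
$$
\frac{|z|}T\,|F(y)|\ll\cE(x)+\cE(y).
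$$
Square this, and integrate against $r^{-\delta}\,dm(x)\,dm(y)$ over the symmetric set \eqref{eq:pairs}. The result is
\begin{equation}\label{eq:away}
\frac{|z|}T\,\|F\|\ll\|\cE\|.
\end{equation}
As $\kappa(\rho)\le2$, this proves the proposition when $|z|\ge1$.

\emph{Varying the letter.} Now let $|z|\le1$ and set $W=\cE+|z||F|$, so that $\|W\|\ll\|\cE\|$ by \eqref{eq:away}. In Lemma \ref{lem:compare} we have $T\le2$ and $e^{z\phi}=1+O(|z|)$. Thus
\begin{equation}\label{eq:letters}
|\rho(a)F(x)-\rho(b)F(y)|\ll W(x)+W(y)\qquad(a\to x,\ b\to y).
\end{equation}
Any two points admit a common letter $a=b$, so in particular
$$
|F(x)-F(y)|\ll W(x)+W(y)\qquad(x,y\in I).
$$
Since $m(I_a)>0$, there is a point $x_a\in I_a$ with $W(x_a)\ll\|W\|$, and $a\to x_a$. Apply \eqref{eq:letters} at $x_a$ and $x_b$, and then replace both $F(x_a)$ and $F(x_b)$ by $F(x)$. For every $x\in I$ and all letters $a,b$, we obtain
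$$
|\rho(a)F(x)-\rho(b)F(x)|\ll W(x)+\|W\|.
$$
The maximum of the left side over $a,b$ is at least $\kappa(\rho)|F(x)|$. Hence $\kappa(\rho)\|F\|\ll\|W\|\ll\|\cE\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Y=\|Df\|/T$. By Proposition \ref{prop:coercive}, there is an $A=A(\kappa)$, independent of $n\ge2$, such that
$$
\|F\|^2\le A\big(\|V\|^2+\theta^{2n}Y^2\big).
$$
Add $A\|F\|^2$ to both sides and use \eqref{eq:variance}, to get
$$
\|F\|^2\le\frac A{A+1}\big(1+O(n|\Re z|)\big)\|f\|^2+\theta^{2n}Y^2 .
$$
So there is a $\beta=\beta(\kappa)\in(0,\frac12)$ such that, whenever $n|\Re z|\le\beta$,
$$
\|F\|\le(1-2\beta)\|f\|+\theta^nY
\qquad\text{and}\qquad
\|DF\|/T\le C\big(\|f\|+\theta^nY\big),
$$
the second inequality being Lemma \ref{lem:LY}. Put $N(f)=\|f\|+\beta\|Df\|/(CT)$. Then
$$
N(L^nf)\le(1-\beta)\|f\|+2\theta^nY\le(1-\beta)N(f),
$$
provided $n=n(\kappa)$ is large enough. Fix this $n$, and take $\vep=\beta/n$.

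The case $n=1$ of \eqref{eq:variance} and Lemma \ref{lem:LY} gives $N(Lf)\ll N(f)$. So by iteration, $N(L^kf)\ll_\kappa e^{-ck}N(f)$ for all $k$. It remains to note that $N(f)\ll\|f\|_{(s)}$ and, for any $g$,
$$
\|g\|_\infty\ll\|g\|+\|Dg\|\ll_\kappa T\,N(g).
$$
To see the latter, integrate $|g(y)|\le|g(x)|+|x-y|\,Dg(x)$ against $dm(x)$ over the component containing $y$.
\end{proof}

Arithmetic enters through the following result, which is \cite[Theorem 1]{BV12} in its spectral form.

\begin{thm}[Bourgain--Varj\'u]\label{thm:BV}
Let a finite set $\Sigma\subset\SL_2(\Z)$ generate a Zariski dense group $H$. There is a $\kappa_0>0$ such that, for every $q\ge1$ and every unitary representation $\pi$ of $H\bmod q$ without nonzero fixed vectors,
$$
\max_{g\in\Sigma}|\pi(g)v-v|\ge\kappa_0|v|\qquad\text{for all }v.
$$
Moreover, $H\bmod q=\SL_2(\Z/q\Z)$ for all $q$ coprime to some $q_0$.
\end{thm}

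We always take $\Sigma=\{ab^{-1}:a,b\in\cS\}$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We use two classical facts. First, $\G(q)$ has critical exponent $\delta$, so $R_{\G(q)}$ has a simple pole at $\delta$ and no other pole in $\Re s\ge\delta$ \cite{Pat88}. Second, each pole with $\Re s>0$ is a zero of the Selberg zeta function of $\G(q)$ \cite{PP01}, and hence a zero of
$$
Z(s,\rho)=\det(1-\cL_{s,\rho})
$$
for some irreducible representation $\rho$ of $\G/\G(q)$; see \cite{MN20}. The determinant is taken on the Bergman space of the discs with diameters $I_a$. It is entire and not identically zero, and at each of its zeros there is a nonzero real-analytic $f$ on $I$ with $\cL_{s,\rho}f=f$.

Here $\Sigma$ consists of all products of two letters. So $H$ is the subgroup of words of even length, which has index two and is therefore normal and Zariski dense. If $\rho$ has no nonzero $H$-fixed vector, then $\kappa(\rho)\ge\kappa_0$ by Theorem \ref{thm:BV}. Otherwise $\rho$ is one of the two characters of $\G/H$. These do not depend on $q$, so their determinants have no zero in some fixed punctured disc $0<|z|<\kappa_1$.

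Thus each pole $s\ne\delta$ with $\Re s>0$ yields a nonzero solution of $\cL_{s,\rho}f=f$ with $\max(|z|,\kappa(\rho))\ge\min(\kappa_0,\kappa_1)$. Theorem \ref{thm:main} rules this out when $|\Re s-\delta|\le\vep$, and we may assume $\vep<\delta$.
\end{proof}

\subsection{Modifications for Semigroups}

For $\G_\cA$, take $\cS=\{g_ig_j:i,j\in\cA\}$ and $I_a=aJ$, where $J=[(1+\max\cA)^{-1},1]$. Let $\delta$ be the dimension of the limit set. Every word is now allowed at every point, and $\rho$ is any assignment of unitary operators to the letters, extended multiplicatively. The letters are strict contractions of $J$ with disjoint images, so \eqref{eq:contract}, the existence of $h$ and $m$, and \eqref{eq:regular} are again standard; see \cite[\S2]{MOW19} and \cite[Chapter 5]{Fal97}.

Since $g_i^{-1}x=1/x-i$, a word ending in $g_jg_i$ has its pole in $[-i-1/j,-i]$. This gives \eqref{eq:pole}. It also gives \eqref{eq:separated}, if we fix $i<j$ in $\cA$ and use the letters $a_1=g_jg_i$ and $a_2=g_jg_j$. The rest of the proof of Theorem \ref{thm:main} is unchanged.

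The set $\Sigma$ contains $\gamma=g_ig_j^{-1}=\left(\begin{smallmatrix}1&0\\i-j&1\end{smallmatrix}\right)$ and $g_i\gamma g_i^{-1}$. These are unipotents with the distinct fixed points $0$ and $1/i$, so $H$ is Zariski dense.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\pi$ be the regular representation of $G=\SL_2(\Z/q\Z)$. The congruence transfer operator of \cite{MOW15} is $\cL=\cL_{s,\rho}$, where $\rho(a)=\pi(a)^{-1}$ for each letter $a$. The required bounds are contained in the following claim: for each $\eta\in(0,1)$ there are $\vep',c'>0$ such that, for $|\Re z|<\vep'$,
\begin{equation}\label{eq:MOW}
\|\cL^kf\|_{C^1}\ \ll_\eta\ T^{1+\eta}e^{-c'k}\,\|f\|_{C^1},
\end{equation}
provided that either $|\Im s|\ge1$, or $(q,q_0)=1$ and $f$ takes values in the space $L^2_0(G)$ of functions of mean zero.

Theorem \ref{thm:main} applies in both cases. In the second, this is because $|\rho(a)v-\rho(b)v|=|v-\pi(ab^{-1})v|$, so that $\kappa(\rho)\ge\kappa_0$ on $L^2_0(G)$. For arbitrary $k$, the proof of Lemma \ref{lem:LY} gives
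\begin{equation}\label{eq:apriori}
\|\cL^kf\|_{(s)}\ll e^{Ck|\Re z|}\big(\|f\|_\infty+\theta^k\|f\|_{(s)}\big).
\end{equation}
A weighted geometric mean of this and Theorem \ref{thm:main} yields
$$
\|\cL^kf\|_\infty\ll e^{Ck|\Re z|}\,(Te^{-ck})^\eta\,\|f\|_{(s)}.
$$
Now apply \eqref{eq:apriori} to $\cL^kf$, to get
$$
\|\cL^{2k}f\|_{(s)}\ll e^{2Ck|\Re z|}\big(T^\eta e^{-c\eta k}+\theta^k\big)\|f\|_{(s)}.
$$
Odd powers cost one more application of \eqref{eq:apriori}. Since $\|f\|_{(s)}\le\|f\|_{C^1}\le T\|f\|_{(s)}$, we obtain \eqref{eq:MOW} when $\vep'$ is small. The count follows from these bounds by the renewal argument of \cite{MOW15}, published in \cite[\S3]{MOW19}.
\end{proof}

\subsection{The Convolution Bound}\label{sec:conv}

We work in either setting, with $G=\SL_2(\Z/q\Z)$ and $q$ coprime to $2q_0$. Let $E_q\subset L^2(G)$ be the orthogonal complement of the functions that factor through a proper divisor of $q$. For real $\sigma$ and $x\in I$, define a probability measure on $G$ by
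$$
\nu=\frac1M\sum_{w=a_1\cdots a_k}w'(x)^\sigma\,\mathbf 1_{a_k\cdots a_1\bmod q},
\qquad
M=\sum_{|w|=k}w'(x)^\sigma .
$$

\begin{cor}\label{cor:conv}
There are $\vep,C>0$ with the following property. If $|\sigma-\delta|<\vep$ and $k\ge C\log q$, then every complex measure $\mu$ on $G$ with $|\mu|\le B\nu$ satisfies
$$
\|\mu*\varphi\|_2\ \ll_\eta\ q^{-1/2+\eta}\,B\,\|\varphi\|_2\qquad(\varphi\in E_q,\ \eta>0).
$$
\end{cor}

The measure $\mu$ of \cite{BKM15} is a sum over the same words, whose length is called $R$ there and is also taken to be a large multiple of $\log q$. Up to a common factor, its coefficients have modulus $\asymp(\alpha w)'(x)^\sigma$ for a fixed prefix $\alpha$. By \eqref{eq:pole}, it satisfies $|\mu|\le B\nu$ with $B$ comparable to the sum of these moduli, which is the size of $B$ in \cite{BKM15}. So the case $\eta=1/4$ is the bound proved there.

\begin{proof}
Let $\pi$ be the left regular representation on $L^2_0(G)$, and put $\rho(a)=\pi(a)^{-1}$ for each letter $a$. As above, $\kappa(\rho)\ge\kappa_0$. For the constant function $f=\mathbf 1_e-1/|G|$ on $I$, we have $\cL^k_{\sigma,\rho}f(x)=M(\nu-1/|G|)$. Also $M\gg e^{-O(k|\sigma-\delta|)}$, since $\sum p_w=1$. With $\vep$ small and $C$ large, Theorem \ref{thm:main} therefore gives
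$$
\big\|\nu-1/|G|\big\|_2\ll e^{-ck/2}\le|G|^{-1/2}.
$$
By Plancherel, each irreducible representation $\tau$ of $G$ satisfies
$$
\dim\tau\cdot\|\tau(\mu)\|_{\mathrm{op}}^2\le|G|\,\|\mu\|_2^2\le B^2|G|\,\|\nu\|_2^2\ll B^2 .
$$

We finish with the standard dimension bound. Any $\tau$ occurring in $E_q$ is a tensor product, over $p^j\,\|\,q$, of representations of $\SL_2(\Z/p^j\Z)$ that are nontrivial on the kernel of reduction mod $p^{j-1}$. That kernel is generated by the conjugates of $U^{p^{j-1}}$, where $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. So in each factor, $U$ has an eigenvalue of order exactly $p^j$. As $U$ is conjugate to $U^{t^2}$ for every unit $t$, it has at least $p^{j-1}(p-1)/2\ge p^j/3$ distinct eigenvalues. Hence $\dim\tau\ge\prod_{p^j\|q}(p^j/3)\gg_\eta q^{1-2\eta}$.
\end{proof}

\end{document}
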